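# Critical Current and dc Josephson Dynamics in 2D Ring Condensates with Arbitrary Barrier Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dc Josephson effect of a closed, two-dimensional ring condensate from the Gross–Pitaevskii equation, for straight repulsive barriers of any height, width and profile. A linear equation built from the static density bounds the critical current from both sides, without fitting parameters. For strong barriers the two bounds differ by a factor 3/2, and the lower bound becomes exact in both the tunneling and the hydrodynamic limit. No steady subsonic flow exceeds the critical current, even if it contains vortices. We then follow counter-moving barriers through an entire sweep of a long ring of circumference $L$. If they are accelerated smoothly to any subcritical speed, no phase slip occurs and the chemical-potential difference remains of order $1/L$. This holds for the full nonlinear dynamics, including small two-dimensional perturbations of the state and of the barriers, and we obtain the $1/L$ term explicitly. At zero temperature a dc branch therefore exists for every barrier width. We give lower bounds on its extent for the junctions of a recent experiment, including two for which none was observed.

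## I. Introduction

A weak link between two superfluids carries a current at zero chemical-potential difference $\Delta\mu$, up to a critical value $I_c$ [1]. For a point-like tunnel junction this dc Josephson effect follows from a single phase variable. An extended junction in a closed circuit has many more degrees of freedom. Vortices can cross it, and the sound it emits travels around the circuit and returns.

Atomtronic circuits give direct access to this physics [2]. A moving optical barrier imposes the bias current [3], a method used for single junctions [4,5] and for rings with two junctions [6,7]. Recently, Gan *et al.* [8] measured the $I$–$\Delta\mu$ relation of a closed two-dimensional (2D) ring and reproduced it with classical-field simulations. A circuit-model fit gave a threshold of $9(1)\times10^3\,\mathrm{s^{-1}}$ for barriers of width $1\,\mu$m. No dc branch was found for widths of $2$ and $3\,\mu$m.

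Analytical expressions for $I_c$ are known for point-like and slowly varying barriers [9,10], for rectangular barriers [11,12], and in the tunneling limit [13,14]. Measurements across the weak-link to tunneling crossover are accordingly compared with a different formula on each side [15]. One-dimensional steady flows past a single obstacle, and their critical velocities, have also been studied rigorously [16,17].

The ring protocol poses a further problem. Two barriers that approach each other are not at rest in any frame, so no stationary state describes them. Adiabatic theorems exist for the Gross–Pitaevskii (GP) equation [18,19]. Here, however, the sweep time and the longest phonon period both grow in proportion to $L$, so enlarging the ring never makes the drive slow compared with the gap.

Here we address both questions for the model simulated in Ref. [8]. We bound $I_c$ above and below, with universal constants, in terms of the density of the condensate at rest. We then prove that the closed 2D ring follows the dc branch at every current below $I_c$, and we compute the residual $\Delta\mu$. All results are analytical and concern the zero-temperature mean-field theory.

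## II. Model setup

As in Ref. [8], the ring is unrolled into a strip. It has period $L$ in $x$ and width $W$ in $y$, with Neumann or periodic conditions in $y$. Brackets $\langle\cdot\rangle$ denote the average over $y$. We measure density in units of the bulk value $n_\infty$, velocity in units of the sound speed $c$, energy in units of $\mu=mc^2$, and length in units of $\xi=\hbar/(mc)$. The GP equation is

$$
i\psi_t=-\tfrac12\nabla^2\psi+(\mathcal V+|\psi|^2-1)\psi ,\tag{1}
$$

where $\mathcal V$ is the sum of the barrier potentials. A *barrier profile* is any smooth $V(x)\ge0$, not identically zero, that decays exponentially together with its derivatives. It may be asymmetric and may have many peaks.

Consider first one barrier moving at speed $v$ through an infinite strip. A *steady flow* is a solution $\psi=e^{ivz}\Psi(z,y)$, with $z=x-vt$ and $\Psi$ bounded, such that

$$
\tfrac12\nabla^2\Psi=\Big(V+|\Psi|^2-1-\frac{v^2}{2}\Big)\Psi,\qquad
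\langle\mathrm{Im}\,\Psi^*\Psi_z\rangle=-v,\qquad
\langle|\Psi|^2\rangle\to1\ \ (z\to\pm\infty).\tag{2}
$$

Vortices are allowed. We define $v_c$ as the supremum of the speeds $v<1$ for which a steady flow exists. The critical current is $I_c=n_\infty Wv_c$, in accordance with the convention $I=Nv/L$ of Ref. [8].

## III. Analytical method

We call a steady flow *planar* if it does not depend on $y$. Its amplitude $R=|\Psi|$ then solves

$$
\mathcal N_v[R]\equiv\tfrac12R''+(1-V-R^2)R-\frac{v^2}{2}(R^{-3}-R)=0,\tag{3}
$$

and its laboratory-frame velocity is $v(1-R^{-2})$. At $v=0$ the solution is the ground state $R_0$, whose density $n_0=R_0^2$ lies between some $n_{\min}>0$ and $1$. We use three facts.

**(F1)** Let $0\le v<1$. Suppose that a trial function satisfies $\inf R_->0$, $R_-\le1$ and $\mathcal N_v[R_-]\ge0$, and that $s_\infty=\liminf_{|z|\to\infty}R_-^2$ obeys $2s_\infty^2>v^2(1+s_\infty)$. Then there is a planar flow with $R_-\le R<1$.

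**(F2)** If any steady flow exists at speed $v<1$, planar flows exist at all speeds in $[0,v]$.

**(F3)** For $|v|<v_c$ there is a planar flow $R_v$ that depends smoothly on $v$ and satisfies

$$
\mathcal L_v\equiv-\tfrac12\partial_z^2+V+3R_v^2-1-\frac{v^2}{2}-\frac{3v^2}{2R_v^4}\ \ge\ 2(v_c^2-v^2).\tag{4}
$$

The function $R_v-1$ and its derivatives in $z$ and $v$ decay exponentially.

Facts (F1) and (F3) are applications of the classical method of sub- and supersolutions [20], and we use them only as tools. Fact (F2) shows that transverse structure, including vortices, cannot raise the critical current. Proofs are given in Appendix A. We write $n_v=R_v^2$ and $u_v=v(1-1/n_v)$.

## IV. DC Josephson threshold

For $0<\sigma<1$, let $H$ be the bounded solution of the linear equation

$$
-n_0\,(n_0H')'+4\sigma n_0^3H=1,\tag{5}
$$

and let $h_\sigma=\sup H$. Let $\tilde h_\sigma\le h_\sigma$ be the same quantity with the right-hand side replaced by $1-\sigma^2n_0^2$. Both depend only on the static density, so no calibration of the barrier potential is needed.

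**Result 1.** *For every barrier profile, every $W$ and every $0<\sigma<1$,*

$$
v_c^2\ge\frac{\sigma(1-\sigma)}{2\tilde h_\sigma}\ge\frac{\sigma(1-\sigma)}{2h_\sigma},
\qquad
v_c^2\Big(1-\tfrac13v_c^{4/3}\Big)^3\le\frac{(2+\sigma)^3}{108\,\sigma h_\sigma}.\tag{6}
$$

*In particular, with $v_*^2=6/(49\,h_{4/7})$,*

$$
v_*\ \le\ v_c\ \le\ \tfrac32\,v_*\Big(1-\tfrac13v_c^{4/3}\Big)^{-3/2}.\tag{7}
$$

The last factor exceeds one by less than $2.4\%$ when $v_c\le0.1$. For comparison, the threshold measured in Ref. [8] is about $0.05\,c$. The proof is in Appendix B. Equation (5) is a torsion, or landscape, equation [21]. Such equations have been used to bound extremal parameters of other semilinear problems [22].

The same family of bounds contains both known limits.

- *Tunneling limit.* Suppose that $\Lambda=\int_{\rm barrier}dx/n_0$ is large and is accumulated where $n_0\ll\Lambda^{-2/3}$. Then $v_c$ and the lower bound at $\sigma=1/2$ are both asymptotic to $1/\Lambda$, the result of Refs. [13,14].
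- *Hydrodynamic limit.* For a very wide barrier of height $V_0<1$, the optimized upper and lower bounds both converge to the root of $\tfrac32v^{2/3}-\tfrac12v^2=1-V_0$, the result of Ref. [9].

Hence the lower bound cannot be improved by any constant factor.

Since $h_\sigma\le1/(4\sigma n_{\min}^3)$, the choice $\sigma=2/3$ gives $v_c^2\ge(2n_{\min}/3)^3>0$. Every barrier thus has a nonzero critical current. For Gaussian barriers $V_0e^{-2x^2/w^2}$, Appendix B also gives a closed-form lower bound, Eq. (B5). The table evaluates it for the parameters of Ref. [8]: $\xi=0.65\,\mu$m, $c=1.1$ mm/s and $N/L=10^4/(60\,\mu\mathrm m)$.

| $w$ | $V_0/\mu$ | $v_c/c$ | $I_c$ ($10^3\,\mathrm{s^{-1}}$) | Threshold in Ref. [8] ($10^3\,\mathrm{s^{-1}}$) |
|---|---|---|---|---|
| $1\,\mu$m | 1.75 | $\ge0.040$ | $\ge7.3$ | $9\pm1.2$ |
| $2\,\mu$m | 1.4 | $\ge0.013$ | $\ge2.3$ | none observed |
| $3\,\mu$m | 1.4 | $\ge0.0029$ | $\ge0.53$ | none observed |

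The resistive response of the wider junctions is therefore not caused by a vanishing mean-field critical current. Thermal phase slips are a plausible cause. Even for the narrow junction, the measured $\hbar I_c/k_B\approx70$ nK is close to the simulated temperature of $62$ nK.

## V. Phase dynamics in the closed ring

We now place a fixed number of barriers on the ring, at positions $X_i(t)$ with velocities $v_i=\dot X_i$:

$$
\mathcal V=\sum_i\big[V_i(x-X_i)+\varepsilon\tilde V_i(x-X_i,y)\big].\tag{8}
$$

Sums over periodic images are understood. The profiles $V_i$ may differ and have critical velocities $v_{c,i}$. The terms $\tilde V_i$ describe corrugations. They are smooth, decay exponentially with their derivatives, and satisfy $\langle\tilde V_i\rangle=0$.

Fix any $K>1$. We consider sweeps of duration $T\le KD$ in which neighboring barriers stay at least a distance $D$ apart and

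$$
|v_i|\le(1-1/K)\,v_{c,i},\qquad|\dot v_i|\le K/D,\qquad|\ddot v_i|\le K/D^2.\tag{9}
$$

Two barriers that accelerate smoothly to $\pm v$ and then cover a finite fraction of the ring satisfy these conditions with $D\propto L$, for any $v<v_c$.

We compare the solution with the instantaneous dc state

$$
\bar R=1+\sum_i\big[R_{v_i}(x-X_i)-1\big],\qquad\bar u=\sum_iu_{v_i}(x-X_i),
$$

where each term is computed with its own profile $V_i$. Write $\langle\psi\rangle=Re^{i\Theta}$, $u=\Theta_x$ and $\psi=e^{i\Theta}(R+\chi)$, so that $\chi$ contains all the transverse structure. The distance from the dc state is

$$
Q=\|R-\bar R\|_{H^1}^2+\|u-\bar u\|_{L^2}^2+\|\chi\|_{H^1}^2 .\tag{10}
$$

The norms use the measure $dx\,dy/W$ and are not divided by $L$.

**Result 2.** *There are constants $C,q>0$, depending only on the barriers, $W$ and $K$, with the following property. If $\eta\equiv Q(0)+\varepsilon^2+1/D\le q$, then the $H^2$ solution of Eq. (1) satisfies*

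$$
Q(t)\le C\eta\qquad\text{for }0\le t\le T.\tag{11}
$$

For example, one may start with barriers at rest and $\psi=\bar R\,e^{2\pi ikx/L}$, with any fixed circulation $k$. Then $Q(0)=4\pi^2k^2/L$. For small $q$, Eq. (11) has three consequences.

1. *No phase slips.* Since $\sup|R-\bar R|\le C\sqrt\eta$, the field $\langle\psi\rangle$ never vanishes and its winding number is conserved.
2. *Phase locking.* The phase drop along an arc of length $d$ differs from its dc value by at most $C\sqrt{\eta d}$. For $\eta=O(1/L)$ this stays bounded around the whole ring as $L\to\infty$.
3. *Vanishing bias.* The mean densities of two sectors, and hence their chemical potentials, differ by
$$
|\Delta\mu|\le C\sqrt{\eta/D}.\tag{12}
$$

For $D\propto L$ and $\eta=O(1/L)$, Eq. (12) gives $\Delta\mu=O(1/L)$. Impenetrable barriers performing the same sweep would produce $\Delta\mu=O(1)$. A sudden start from the ground state has $Q(0)=O(v^2)$, so it is covered for speeds below a threshold independent of $L$.

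The proof, in Appendix C, uses the energy minus a localized momentum, an idea from the stability theory of soliton chains [23,24]. That functional alone gives only $Q=O(1)$, because acceleration contributes a forcing of order $1/D$ for a time of order $D$. We remove this forcing by showing that it is a total time derivative to leading order.

The residual bias can also be computed. Let

$$
N_i(v)=\int(n_v-1)\,dz,\qquad\varphi_i(v)=\int u_v\,dz
$$

be the excess atom number per unit width and the phase drop of junction $i$. Choose a smooth periodic weight $g(x/L)$ that vanishes near the barriers at time $t$. Normalize it so that its integral over $x/L$ is $+1$ in one sector and $-1$ in another, with $g=0$ elsewhere. Then $\Delta\mu_g=L^{-1}\int g\,\langle|\psi|^2\rangle\,dx$ is the chemical-potential difference measured with this weight.

**Result 3.** *If also $L\le KD$, $Q(0)\le K/L^2$ and $\varepsilon^2\le K/L$, then*

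$$
\Delta\mu_g(t)=-\frac1{2L}\sum_{i}\sum_{\pm}\int_0^t g\Big(\frac{X_i(t')\pm(t-t')}{L}\Big)\,\frac{d}{dt'}\big[N_i\pm\varphi_i\big]\,dt'+O(L^{-3/2}).\tag{13}
$$

Each junction emits two sound pulses while it accelerates, and these circulate around the ring. At leading order, motion at constant speed adds nothing, so the dc branch has no resistive contribution.

## VI. Summary and outlook

We bounded the critical current of an arbitrary straight barrier from both sides using only the static density. We also proved that a long, closed 2D ring with counter-moving barriers remains free of phase slips at every subcritical current, with the residual bias given by Eq. (13). The threshold is optimal in the sense that no steady subsonic flow exists above it. The dc branch that Ref. [8] identified by measurement and simulation for one barrier thus follows from the GP equation for all of them.

We have not evaluated the constants in Result 2, so it does not certify a particular ring length. Nor have we derived the resistive branch. Two further extensions are natural. *Finite temperature:* the activation energy for leaving the dc state would test the thermal explanation of the wide-junction data. *General traps:* our reduction to planar flows uses a uniform cross section, and curved or soft walls require a new argument.

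## Appendix A: Steady flows

Write $\mathcal N_v[R]=\tfrac12R''-VR+f(R)$, where

$$
f(R)=\frac{(1-R^2)\,[2R^4-v^2(1+R^2)]}{2R^3}.
$$

For $v<1$, the function $f$ is concave on $R>0$ and negative for $R>1$, and $f'(1)=-2(1-v^2)<0$.

*Proof of (F1).* The constant $1$ is a supersolution. On any finite interval there is therefore a solution with boundary values $1$ that lies between $R_-$ and $1$ [20]. These solutions have uniformly bounded second derivatives, so a subsequence converges to a solution $R$ on the line.

Any limit of translates of $R$ toward infinity solves $R''=-2f(R)$ with $s_\infty\le R^2\le1$. On this range $f\ge0$, with equality only at $R=1$. The limit is bounded and concave, hence constant, hence equal to $1$. Thus $R\to1$, and the convergence is exponential because $f'(1)<0$. The strong maximum principle gives $R<1$.

*Proof of (F2).* Let $v>0$ and $S=\langle|\Psi|^2\rangle^{1/2}$. This is positive because every cross section carries a current. Multiplying Eq. (2) by $\Psi^*$ and averaging gives

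$$
SS''+S'^2=\langle|\nabla\Psi|^2\rangle+2\Big(V-1-\frac{v^2}2\Big)S^2+2\langle|\Psi|^4\rangle .
$$

The Cauchy–Schwarz inequality gives $\langle|\Psi|^4\rangle\ge S^4$ and

$$
S^2\langle|\Psi_z|^2\rangle\ge|\langle\Psi^*\Psi_z\rangle|^2=S^2S'^2+v^2 .
$$

Hence $\mathcal N_v[S]\ge0$. This excludes a maximum with $S>1$, so $S\le1$. It follows that $\mathcal N_{v'}[S]\ge0$ for all $0\le v'\le v$, and (F1) applies.

*Proof of (F3).* Take $0\le v<v'<v_c$ and a planar flow $S$ at speed $v'$. By (F1) there is a flow $R\ge S$ at speed $v$. The linearization of $\mathcal N_v$ at $R$ is $-\mathcal L_v$. Concavity and $S^{-3}-S\ge4(1-S)$ give

$$
\mathcal L_v(R-S)\ge\mathcal N_v[S]=\tfrac12(v'^2-v^2)(S^{-3}-S)\ge2(v'^2-v^2)(R-S).
$$

The middle expression is strictly positive, so $R-S$ has no zero. For any $Y>0$ and any test function $\phi$,

$$
\int\phi\,\mathcal L_v\phi=\int\Big[\frac{\mathcal L_vY}{Y}\phi^2+\tfrac12Y^2\big((\phi/Y)'\big)^2\Big].
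$$

Taking $Y=R-S$ gives $\mathcal L_v\ge2(v'^2-v^2)$.

Suppose two flows $R^{(1)},R^{(2)}$ at the same speed both have strictly positive operators. Concavity gives $\mathcal L^{(1)}(R^{(1)}-R^{(2)})\ge0$. Testing with the negative part yields $R^{(1)}\ge R^{(2)}$, and by symmetry the flows coincide. Thus $R$ does not depend on $v'$, and $v'\to v_c$ gives Eq. (4).

The implicit function theorem in $H^2$, together with this uniqueness, gives smooth dependence on $v$. The derivatives decay exponentially because the potential in $\mathcal L_v$ tends to $2(1-v^2)>0$.

At $v=0$ every planar solution satisfies $\mathcal L_0R=2R^3$, so it has a strictly positive operator and equals $R_0$. Since any planar flow is a trial function for $v=0$, it follows that $R\le R_0$ for all planar flows.

## Appendix B: Bounds on the critical current

By (F2) it suffices to treat planar flows. We factor out the ground state [25], $R=R_0\rho$, and use the coordinate $\tau=\int^zdz'/n_0$. The equation for $R_0$ eliminates $V$:

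$$
2R_0^3\,\mathcal N_v[R_0\rho]=\rho_{\tau\tau}+2n_0^3\rho(1-\rho^2)+v^2n_0^2\rho-\frac{v^2}{\rho^3}.\tag{B1}
$$

The operator in Eq. (5) becomes $-\partial_\tau^2+4\sigma n_0^3$. It obeys the comparison principle on bounded functions.

### 1. Lower bound

With $s=\rho^2$, Eq. (B1) multiplied by $2\rho$ is

$$
s_{\tau\tau}-\frac{s_\tau^2}{2s}-\frac{2v^2}{s}+2v^2n_0^2s+4n_0^3s(1-s).\tag{B2}
$$

Let $\tilde H>0$ be the solution of Eq. (5) with source $1-\sigma^2n_0^2$. Take $0<v^2<\sigma(1-\sigma)/(2\tilde h_\sigma)$, and set $a=2v^2/\sigma$ and $s=1-a\tilde H$. Then $\sigma\le s\le1$ and

$$
s_{\tau\tau}=a-2\sigma v^2n_0^2-4\sigma n_0^3(1-s)\le a .
$$

Taylor's formula gives $\sigma\le s+s_\tau\lambda+a\lambda^2/2$ for every real $\lambda$. Therefore $s_\tau^2\le2a(s-\sigma)$, and

$$
\frac{s_\tau^2}{2s}+\frac{2v^2}{s}\le\frac{a(s-\sigma)+a\sigma}{s}=a .
$$

Expression (B2) is thus at least $(s-\sigma)\,[2v^2n_0^2+4n_0^3(1-s)]\ge0$.

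Comparison with a constant gives $\tilde h_\sigma\ge(1-\sigma^2)/(4\sigma)$, so $v^2<2\sigma^2/(1+\sigma)<1$. Since $s_\infty\ge\sigma$, the function $R_0\sqrt s$ meets all conditions of (F1). Hence $v\le v_c$, which proves the lower bound.

### 2. Upper bound

Consider a planar flow at speed $0<v<1$, and let $Y=\rho^4$. Equation (B1) gives

$$
\tfrac14Y_{\tau\tau}\ge\rho^3\rho_{\tau\tau}=v^2-v^2n_0^2Y-2n_0^3(Y-Y^{3/2}).
$$

The inequality of arithmetic and geometric means gives $n_0^2Y\le\tfrac13v^{4/3}+\tfrac23v^{-2/3}n_0^3Y^{3/2}$. With $b=1-v^{4/3}/3$ and $P=b^2Y$, we obtain

$$
\tfrac14P_{\tau\tau}\ge v^2b^3-2n_0^3(P-P^{3/2}).\tag{B3}
$$

Let $s_0=(2+\sigma)/3$. The same inequality gives $2P^{3/2}+s_0^3\ge3s_0P$, that is, $2(P-P^{3/2})\le s_0^3-\sigma P$. The bounded function $G=(s_0^3/\sigma-P)/4$ therefore satisfies

$$
-G_{\tau\tau}+4\sigma n_0^3G\ge v^2b^3.\tag{B4}
$$

By comparison, $v^2b^3H\le G\le s_0^3/(4\sigma)$. Letting $v\to v_c$ completes Eq. (6). At $\sigma=4/7$ the two constants in Eq. (6) are $6/49$ and $27/98$. Their ratio is $9/4$, which gives Eq. (7).

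### 3. Limiting cases

*Hydrodynamic limit.* Take $V(x/w)$ with maximum $V_0<1$ and let $w\to\infty$. Then $n_0$ approaches the Thomas–Fermi profile $1-V$ uniformly, and the derivative term in Eq. (5) drops out. With $\nu=1-V_0$,

$$
h_\sigma\to\frac1{4\sigma\nu^3},\qquad\tilde h_\sigma\to\frac{1-\sigma^2\nu^2}{4\sigma\nu^3}.
$$

Let $v_h<1$ solve $\tfrac32v_h^{2/3}-\tfrac12v_h^2=\nu$. As $\sigma\to0$, the upper bound becomes $(v_c^{2/3}-v_c^2/3)^3\le8\nu^3/27$, which is $v_c\le v_h$. At $\sigma=v_h^{2/3}/\nu<1$, the lower bound is $2\sigma^2(1-\sigma)\nu^3/(1-\sigma^2\nu^2)=v_h^2$.

*Tunneling limit.* We define this as a family of barriers with $\Lambda\to\infty$ such that, for each $0<\delta<1$,

- $\Lambda^2n_0^3\to0$ uniformly on $|\tau|\le(1-\delta)\Lambda/2$;
- $\Lambda^2n_0^3\to\infty$ uniformly on $|\tau|\ge(1+\delta)\Lambda/2$.

Thin barriers of diverging area are an example.

Let $d=(1+\delta)\Lambda/2$, and let $\kappa^2$ be the infimum of $2n_0^3$ on $|\tau|\ge d$. Comparison with a step-shaped coefficient gives $h_{1/2}\le d^2/2+d/\kappa+1/\kappa^2$. Since $\kappa\Lambda\to\infty$, we get $\liminf\Lambda^2/(8h_{1/2})\ge1$.

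Conversely, suppose a planar flow exists at $v=\gamma/\Lambda$ with $\gamma$ fixed. By Appendix A, $\rho\le1$. Set $\tau_1=-(1-\delta)\Lambda/2$ and

$$
\phi(\tau)=\rho\,\sin\Big(v\int_{\tau_1}^\tau\rho^{-2}d\tau'\Big).
$$

Then $|\phi|\le1$, $\phi(\tau_1)=0$ and $\phi_\tau(\tau_1)\ge v$. By Eq. (B1),

$$
\phi_{\tau\tau}=-[2n_0^3(1-\rho^2)+v^2n_0^2]\,\phi=o(\Lambda^{-2})\qquad\text{for }|\tau|\le|\tau_1| .
$$

Hence $1\ge\phi(-\tau_1)\ge\gamma(1-\delta)-o(1)$, so $\gamma\le1$. Both $v_c\Lambda$ and $\Lambda/\sqrt{8h_{1/2}}$ therefore tend to $1$.

### 4. Gaussian barriers

Apply (F1) to $R_-=1-A\,\mathrm{sech}^2(z/w)$ with $0<A<1$. Since $\cosh\lambda\le e^{\lambda^2/2}$, we have $V\le V_0(1-R_-)^2/A^2$. Also

$$
R_-''=\frac{1-R_-}{w^2}\Big[\frac{6(1-R_-)}{A}-4\Big].
$$

Dividing $2\mathcal N_v[R_-]$ by $1-R_-$ gives

$$
v_c^2\ge\min_{1-A\le R\le1}\frac{R^3\,\Gamma(R)}{(1+R)(1+R^2)},\tag{B5}
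$$

where

$$
\Gamma(R)=\frac1{w^2}\Big[\frac{6(1-R)}{A}-4\Big]+2R(1+R)-\frac{2V_0}{A^2}R(1-R).
$$

The three rows of the table in Sec. IV use the following values. In each case the minimum is at $R=1-A$.

| $A$ | $\Gamma(R)$ | Minimum in Eq. (B5) |
|---|---|---|
| 0.85 | $6.844(R-0.4257)^2+0.0523$ | $1.64\times10^{-3}$ |
| 0.85 | $5.875(R-0.2230)^2+0.0308$ | $1.78\times10^{-4}$ |
| 0.94 | $5.169(R-0.1421)^2+0.00757$ | $8.6\times10^{-6}$ |

## Appendix C: Ring dynamics

Define

$$
n=\langle|\psi|^2\rangle=R^2+\langle|\chi|^2\rangle,\qquad j=\langle\mathrm{Im}\,\chi^*\chi_x\rangle,\qquad\alpha=\mathrm{Re}\,\chi,\qquad\bar n=\bar R^2,
$$

and the deviations $r=R-\bar R$, $\delta n=n-\bar n$ and $\delta u=u-\bar u$. Let $Q_1=Q+\varepsilon^2+1/D$.

We work up to the first time at which $Q$ reaches a small constant $q_0$. Sobolev's inequalities on the strip give

$$
\sup|r|+\sup\langle|\chi|^2\rangle^{1/2}+\|\chi\|_{L^4}+\|\delta n\|_{L^2}\le C\sqrt Q,\tag{C1}
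$$

so $R$ stays bounded away from zero. All constants are independent of $L$ and $D$. By (F3) they are uniform over the velocities allowed by Eq. (9). Tails of barriers and flows at distances of order $D$ contribute exponentially small terms, which we absorb into the stated errors.

### 1. Balance laws

Averaging over $y$ in Eq. (1) and in its number and momentum balances gives the exact equations

$$
n_t+J_x=0,\qquad u_t+B_x=0,\qquad J_t+\Pi_x=-\langle|\psi|^2\mathcal V_x\rangle .\tag{C2}
$$

They are used only after integration against smooth functions. Here

$$
J=nu+j,\qquad\Pi=\big\langle|\psi_x|^2+\tfrac12|\psi|^4\big\rangle-\tfrac14n_{xx},
$$

$$
B=-\Theta_t=\tfrac12u^2-\frac{R_{xx}}{2R}+\langle\mathcal V\rangle+R^2-1+\beta,
$$

with $R\beta=\langle\mathcal V\alpha+2R\alpha^2+(R+\alpha)|\chi|^2\rangle$. Only the corrugation contributes to $\langle\mathcal V\alpha\rangle$, so $\int|\beta|=O(Q_1)$.

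Let $\zeta_i$ be a smooth cutoff function of $(x-X_i)/D$, with values in $[0,1]$. It equals $1$ for $|x-X_i|\le D/4$ and vanishes for $|x-X_i|\ge D/2$. Set $U=\sum_iv_i\zeta_i$ and $p=J-u=(n-1)u+j$, and let

$$
E=\int\big\langle\tfrac12|\nabla\psi|^2+\mathcal V|\psi|^2+\tfrac12(|\psi|^2-1)^2\big\rangle\,dx .
$$

Equations (C2) and $\dot E=\int\langle\mathcal V_t|\psi|^2\rangle$ give

$$
\frac{d}{dt}\Big(E-\int Up\Big)=\int\langle|\psi|^2(\mathcal V_t+U\mathcal V_x)\rangle-\int U_tp-\int U_x(\Pi-B).\tag{C3}
$$

The first term is exponentially small, because $U=v_i$ near barrier $i$.

On the support of $U_x$ the reference state is uniform. There

$$
\Pi-B=\tfrac12-\tfrac14\partial_x^2\,(n-1-\ln R^2)+\text{terms of }L^1\text{ norm }O(Q_1).
$$

The constant drops out since $\int U_x=0$. The expression $n-1-\ln R^2$ is quadratic in the deviations, and its two derivatives can be moved onto $U_x$. The last term of Eq. (C3) is therefore $O(Q_1/D)$. So is the part of $\int U_tp$ that comes from the motion of the cutoffs, since $p$ is quadratic there.

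Let $F_i(v)$ be the value of $E-v\int p$ for the flow $(R_v,u_v)$ past barrier $i$ on the line. This flow is a critical point of that functional, so $F_i'(v)=-\int(n_v-1)u_v$. For

$$
\mathcal F=E-\int Up-\sum_iF_i(v_i)
$$

we obtain

$$
\dot{\mathcal F}=-\sum_i\dot v_i\,\ell_i+O(Q_1/D),\qquad
\ell_i=\int\zeta_i\big[(\bar n-1)\,\delta u+\bar u\,\delta n\big].\tag{C4}
$$

### 2. The functional controls the distance

The integrand of $E-\int Up$ is exactly

$$
\tfrac12R_x^2+\tfrac12\langle|\nabla\chi|^2\rangle+(u-U)j+\tfrac12nu^2-U(n-1)u+\big\langle\mathcal V|\psi|^2+\tfrac12(|\psi|^2-1)^2\big\rangle .
$$

Expand it in $(r,\delta u,\chi)$. The zeroth order integrates to $\sum_iF_i$. The first order vanishes near the barriers by Eq. (3). It vanishes elsewhere because the uniform state is critical for every $U$. The corrugation contributes $O(|\varepsilon|\sqrt Q)$.

Cubic and quartic terms are $O(Q^{3/2})$ by Eq. (C1). For instance,

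$$
\int|\delta u\,j|\le\|\delta u\|_{L^2}\,\sup\langle|\chi|^2\rangle^{1/2}\,\|\chi_x\|_{L^2}.
$$

At second order, $\chi$ decouples from $(r,\delta u)$ because $\langle\chi\rangle=0$. We examine this quadratic form in two kinds of region.

*Near a barrier.* Here $U=v$ and $\bar u-v=-v/\bar n$. Completing the square in $\delta u$ gives the planar part

$$
\mathcal Q_v(r,\delta u)=\int\Big[r\,\mathcal L_vr+\frac{\bar n}{2}\Big(\delta u-\frac{2vr}{\bar R^3}\Big)^2\Big].
$$

By Eq. (4), this controls $\|r\|_{H^1}^2+\|\delta u\|_{L^2}^2$. Using Eq. (3), the transverse part is

$$
\int\Big\langle\tfrac12|\nabla\chi|^2-\frac v{\bar n}\,\mathrm{Im}\,\chi^*\chi_x+\frac{\bar R''}{2\bar R}|\chi|^2+2\bar n\alpha^2\Big\rangle
=\big\langle\mathcal Q_v(\alpha,\vartheta_x)\big\rangle+\tfrac12\|\chi_y\|_{L^2}^2 .
$$

The equality follows on writing $\chi=\alpha+i\bar R\vartheta$ and integrating by parts. Poincaré's inequality in $y$ bounds $\|\chi\|_{L^2}$ by a multiple of $\|\chi_y\|_{L^2}$, so this part controls $\|\chi\|_{H^1}^2$.

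*Away from the barriers.* Here $\bar R=1$, $\bar u=0$ and $|U|\le1-1/K$. The planar integrand satisfies

$$
\tfrac12r_x^2+2r^2+\tfrac12\delta u^2-2Ur\,\delta u\ \ge\ \tfrac12r_x^2+(1-|U|)\big(2r^2+\tfrac12\delta u^2\big).
$$

The transverse part reduces to this form as before. The integration by parts now leaves an extra term $-U_x\alpha\vartheta$, whose integral is $O(Q/D)$.

To join the regions, take a partition $\sum_k\omega_k^2=1$ with $|\omega_k'|\le C/D$. One member is supported within $D/4$ of each barrier, and the last is supported at distances above $D/8$ from all barriers. Apply the estimates to $\omega_k(r,\delta u,\chi)$ and sum. The localization error is $O(Q/D)$. For small $q_0$ and large $D$ we conclude that

$$
C^{-1}Q-C(\varepsilon^2+1/D)\le\mathcal F\le CQ_1.\tag{C5}
$$

### 3. Removing the forcing

Set $\delta J=J-U(\bar n-1)$ and $\delta B=B-U\bar u$. Subtracting the reference state from Eq. (C2) gives

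$$
\delta n_t+\delta J_x=-\sum_i\dot v_i\,\partial_vn_{v_i},\qquad
\delta u_t+\delta B_x=-\sum_i\dot v_i\,\partial_vu_{v_i}.\tag{C6}
$$

The fluxes have the expansions

$$
\delta J=\bar u\,\delta n+\bar n\,\delta u+e_1,\qquad
\delta B=\bar u\,\delta u+\mathcal M\,\delta n+e_2,\tag{C7}
$$

where $\mathcal M$ is the symmetric operator

$$
\mathcal M\phi=\phi-\frac1{4\bar n}\Big[\bar n\Big(\frac{\phi}{\bar n}\Big)_x\Big]_x .
$$

The remainders satisfy $|\int\phi\,e_k|\le CQ_1\|\phi\|_{C^2}$. This is immediate for $e_1=\delta n\,\delta u+j$. For $e_2$, put $\lambda=\ln(R/\bar R)$ and use

$$
\frac{R_{xx}}R-\frac{\bar R_{xx}}{\bar R}=\frac{(\bar n\lambda_x)_x}{\bar n}+\lambda_x^2,\qquad
\lambda=\frac{\delta n}{2\bar n}+O\big(r^2+\langle|\chi|^2\rangle\big).
$$

The derivatives acting on the quadratic part of $\lambda$ are moved onto $\phi$.

For one barrier, with the index suppressed, define

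$$
a(z)=\int_{-\infty}^z\partial_vu_v,\qquad b(z)=\int_{-\infty}^z\partial_vn_v,\qquad
Z=\int\zeta\,(a\,\delta n+b\,\delta u)\,dx,
$$

where $z=x-X$. The functions $a$, $b$ and their derivatives are bounded, so $|Z|\le C\sqrt{DQ}$.

Differentiate $Z$ using Eq. (C6). The terms containing $\dot v$ are $O(1/D+\sqrt{Q/D})=O(Q_1)$, which leaves

$$
\dot Z=\int\big[(\zeta a)_x(\delta J-v\,\delta n)+(\zeta b)_x(\delta B-v\,\delta u)\big]+O(Q_1).
$$

Insert Eq. (C7). Coefficients in which a derivative falls on $\zeta$ have $L^2$ norm $O(D^{-1/2})$, so they also contribute $O(Q_1)$. The symmetry of $\mathcal M$ then gives

$$
\dot Z=\int\zeta\Big\{\delta u\,\big[\bar n\,\partial_vu_v+(\bar u-v)\partial_vn_v\big]+\delta n\,\big[(\bar u-v)\partial_vu_v+\mathcal M\,\partial_vn_v\big]\Big\}+O(Q_1).
$$

The planar flow obeys $n_vu_v=v(n_v-1)$ and $B=vu_v$. Differentiating these relations in $v$ shows that the two square brackets equal $\bar n-1$ and $\bar u$. Thus

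$$
\dot Z_i=\ell_i+O(Q_1).\tag{C8}
$$

### 4. Proof of Result 2

Let

$$
\mathcal G=\mathcal F+\sum_i\dot v_iZ_i+C_1(\varepsilon^2+1/D).
$$

We have $|\dot v_iZ_i|\le C\sqrt{Q/D}$. By Eq. (C5) and Young's inequality, a large enough $C_1$ gives $C^{-1}Q_1\le\mathcal G\le CQ_1$.

In $\dot{\mathcal G}$ the terms $\ell_i$ from Eqs. (C4) and (C8) cancel. Moreover $|\ddot v_iZ_i|\le CD^{-1}\sqrt{Q/D}\le CQ_1/D$. Hence $|\dot{\mathcal G}|\le C\mathcal G/D$, and Gronwall's inequality gives $Q(t)\le Ce^{CK}\eta$ for $t\le KD$.

Choose $q$ so small that this bound is below $q_0$. By continuity $Q$ never reaches $q_0$, which proves Eq. (11).

On a sector of length $d\ge D$, the mean of $n$ differs from $1$ by at most $\|\delta n\|_{L^2}/\sqrt d+C/d$. This proves Eq. (12).

### 5. Proof of Result 3

Now $Q_1=O(1/L)$. Let $w_\pm=\delta n\pm\delta u$ and

$$
g_\pm(x,t')=g\Big(\frac{x\pm(t-t')}{L}\Big).
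$$

Equation (C6) gives

$$
\frac{d}{dt'}\int g_\pm w_\pm=\int\partial_xg_\pm\,\big[(\delta J-\delta u)\pm(\delta B-\delta n)\big]-\sum_i\dot v_i\int g_\pm\,\partial_v(n_{v_i}\pm u_{v_i}).
$$

The functions $\bar u\,\partial_xg_\pm$, $(\bar n-1)\partial_xg_\pm$ and $(\mathcal M-1)\partial_xg_\pm$ have $L^2$ norm $O(1/L)$. By Eq. (C7), the first integral is therefore $O(L^{-3/2})$.

In the second term, $g_\pm$ may be replaced by its value at $X_i$, with an error $O(L^{-2})$. The initial value of $\int g_\pm w_\pm$ is $O(\sqrt{LQ(0)})=O(L^{-1/2})$.

Integrate over $0\le t'\le t$, use $\delta n=(w_++w_-)/2$, and divide by $L$. Since $\int g\,\bar n$ is exponentially small, this gives Eq. (13).
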